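\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{A short proof of the parity Erd\H{o}s--Hajnal theorem\\ for \(t\)-intersecting curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Suk and Zhou showed that in any blue--green coloring of a \(t\)-intersecting
family of curves in general position, one can keep an
\(\varepsilon(t)\)-fraction of each color class so that the numbers of
crossings of all remaining blue--green pairs have the same parity. We give a
short, self-contained proof. It uses no separator theorem, no \(r\)-division
and no recursion: the arrangement is cut into trees once, by breadth-first
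search and planar duality, and the subfamilies are found by counting. The proof
gives \(\varepsilon(t)=\Omega(t^{-2})\), which we show is best possible. The
case \(t=1\) is the structure theorem of Fox, Pach, and Suk for
pseudo-segments.
\end{abstract}

\section{Introduction}

By a \emph{curve} we mean a simple arc in the plane. A finite family of curves
is in \emph{general position} if any two members have finitely many common
points, each of these is a proper crossing interior to both, and no point
belongs to three members. The family is \emph{\(t\)-intersecting} if no two
members have more than \(t\) common points. The members of a
\(1\)-intersecting family are called \emph{pseudo-segments}.

Intersection graphs of curves contain much larger homogeneous sets than
Ramsey's theorem guarantees. Tomon~\cite{Tomon} proved that they have cliques
or independent sets of polynomial size, which is the
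\emph{Erd\H{o}s--Hajnal property}. For \(t\)-intersecting curves, Fox, Pach,
and T\'oth~\cite{FPT} found two subfamilies of linear size between which the
intersection graph is complete or empty. This is the \emph{strong
Erd\H{o}s--Hajnal property}. The \emph{mighty Erd\H{o}s--Hajnal property} asks
for more: the two subfamilies must be constant fractions of two disjoint
families given in advance. It was established for segments by Pach and
Solymosi~\cite{PS}, and for pseudo-segments by Fox, Pach, and Suk~\cite{FPS}.
Kor\'andi, Pach, and Tomon~\cite{KPT} conjectured it for \(t\)-intersecting
curves.

Recently, Suk and Zhou~\cite[Theorem~1.2]{SZ} extended the theorem of Fox,
Pach, and Suk to every \(t\), with intersection replaced by odd intersection.

\begin{theorem}[Suk--Zhou~\cite{SZ}]\label{main}
For each integer \(t\ge1\) there is an \(\varepsilon=\varepsilon(t)>0\) for
which the following is true. Suppose that a \(t\)-intersecting family of curves
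in general position is divided into a blue family \(\mathcal B\) and a green
family \(\mathcal G\). Then one can choose \(\mathcal B'\subseteq\mathcal B\)
and \(\mathcal G'\subseteq\mathcal G\) with
\[
|\mathcal B'|\ge\varepsilon|\mathcal B|
\qquad\text{and}\qquad
|\mathcal G'|\ge\varepsilon|\mathcal G|
\]
so that the numbers \(|\beta\cap\gamma|\), for \(\beta\in\mathcal B'\) and
\(\gamma\in\mathcal G'\), are all even or all odd.
\end{theorem}

Our purpose is to give a short proof of Theorem~\ref{main}, with
\(\varepsilon=10^{-15}t^{-2}\). The dependence on \(t\) is not made explicit
in~\cite{SZ}, and ours has the right order of magnitude.

\begin{theorem}\label{sharp}
There is an absolute constant \(C\) such that Theorem~\ref{main} fails
whenever \(\varepsilon>Ct^{-2}\).
\end{theorem}

\noindent\textbf{Comparison with earlier work.}
The main task in~\cite{SZ} is to \emph{ground} many curves, that is, to place
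their endpoints in connected sets that the curves of the other color avoid. To
do this, Suk and Zhou adapt the recursive \(r\)-division of Klein, Mozes, and
Sommer~\cite{KMS}, which rests on Miller's cycle separator
theorem~\cite{Miller}. They apply it up to four times in succession, cutting
curves and controlling the holes of the regions along the way. A later paper of
theirs~\cite{SZ2} proves a cutting lemma for arbitrary curves. This is a more
powerful tool of the kind needed here, and its proof uses circle packings and a
longer recursion.

We make two simplifications. First, a single partition of the arrangement
grounds both ends of both colors at once, provided that one counts blue--green
\emph{pairs}. The parts then only have to be connected and to meet few curves
on average, and their holes play no role. Second, a partition with these weak
properties is obtained by cutting up one spanning tree. The last two steps, a
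parity identity for grounded curves and the cloning of curves, are taken
from~\cite{SZ} and are proved again below. Locating endpoints in the cells of a
subdivision is an idea already used in~\cite[Section~3]{FPS}.

\medskip

Section~\ref{sec:partition} constructs the partition, and
Section~\ref{sec:ground} deduces Theorem~\ref{main} from it.
Section~\ref{sec:sharp}, which is independent of these, proves
Theorem~\ref{sharp}.

\section{A partition of a plane graph into trees}\label{sec:partition}

Plane graphs may have loops and parallel edges. We write \(S^*\) for the dual
of a connected plane graph \(S\), and \(e^*\) for the edge dual to \(e\). The
cycles of either graph correspond to the minimal edge cuts of the
other~\cite[Section~4.6]{Diestel}. We use this in the following familiar form.

\begin{lemma}\label{dual}
Let \(S\) be a connected plane graph and \(D\) a spanning tree of \(S^*\). The
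edges \(e\) with \(e^*\notin D\) form a spanning tree \(T\) of \(S\). For
\(e\in T\), the edges of \(S\) joining the two components of \(T-e\) are dual
to the edges of the unique cycle in \(D+e^*\).
\end{lemma}

\begin{proof}
As \(D\) contains no cycle, \(T\) meets every cut and is connected. As \(D\)
meets every cut, \(T\) contains no cycle. The cycle in \(D+e^*\) is dual to a
cut that meets \(T\) only in \(e\), and the sides of such a cut are the
components of \(T-e\).
\end{proof}

The following theorem takes the place of the \(r\)-division.

\begin{theorem}\label{partition}
Let \(H\) be a connected plane graph with \(m\) edges and maximum degree at
most \(4\). Let \(Q\subseteq V(H)\), and let \(r,s\) be positive integers with
\(s\le|Q|\). Then \(V(H)\) can be covered by \(k\le|Q|/s\) vertex-disjoint
trees \(T_1,\dots,T_k\subseteq H\) such that
\begin{enumerate}
\item each tree contains at most \(4s\) vertices of \(Q\), and
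\item at most \(m/r+5rk\) edges of \(H\) join different trees.
\end{enumerate}
\end{theorem}

\noindent The ingredients are classical. Breadth-first levels and fundamental
cycles were combined by Lipton and Tarjan~\cite{LT}, and cutting at every
\(r\)th level is Baker's technique~\cite{Baker}. Claim~\ref{thin} is a version
of the known bound on the spanning tree congestion of \(r\)-outerplanar
graphs~\cite{BKMO}; see~\cite{Ost} for the use of dual trees in such bounds.
Splitting a tree into parts of comparable weight is folklore.

\begin{proof}[Proof of Theorem~\ref{partition}]
Fix a vertex \(v_0\), and let the \emph{level} of a vertex be its distance from
\(v_0\). Let \(E_i\) be the set of edges between levels \(i\) and \(i+1\). For
some residue \(a\) modulo \(r\), the set
\[
Z=\bigcup_{i\equiv a\ (\mathrm{mod}\ r)}E_i
\]
has at most \(m/r\) edges.

\begin{claim}\label{thin}
Each component \(S\) of \(H-Z\) has a spanning tree \(T_S\) such that, for
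every \(e\in T_S\), at most \(5r\) edges of \(S\) join the two components of
\(T_S-e\).
\end{claim}

\begin{proof}
Let \(j\) be the smallest level in \(S\). The vertices of \(S\) of level \(j\)
all lie on one face \(f_0\) of \(S\). This is clear if \(j=0\). Otherwise, each
of them has a neighbor in the subgraph of \(H\) induced by the levels below
\(j\). That subgraph is connected and disjoint from \(S\), so it lies in a
single face of \(S\).

Let \(f\) be any face of \(S\), and let \(v\) be a vertex on \(f\), of level
\(\ell\). Being connected, \(S\) has an edge in each of
\(E_j,\dots,E_{\ell-1}\), so none of \(j,\dots,\ell-1\) is congruent to \(a\).
Hence \(\ell-j<r\), and the first \(\ell-j\) edges of a shortest path from
\(v\) to \(v_0\) lie in \(S\). They form a path with at most \(r\) vertices
that starts on \(f\) and ends on \(f_0\). Consecutive vertices of this path
share a face, and two faces at the same vertex are at distance at most \(2\) in
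\(S^*\), because the degrees are at most \(4\). Thus \(f\) is at distance at
most \(2r\) from \(f_0\) in \(S^*\).

Let \(D\) be a breadth-first search tree of \(S^*\) rooted at \(f_0\). Adding
an edge to \(D\) creates a cycle of length at most \(4r+1\le5r\), so
Lemma~\ref{dual} gives the required tree.
\end{proof}

Extend the forest \(\bigcup_S T_S\) to a spanning tree \(T\) of \(H\). By
deleting edges, split \(T\) into as many subtrees \(T_1,\dots,T_k\) as
possible, subject to each containing at least \(s\) vertices of \(Q\). Then
\(k\le|Q|/s\).

By maximality, every edge of \(T_i\) has a side in \(T_i\) with fewer than
\(s\) vertices of \(Q\). Direct the edge away from such a side. Since \(T_i\)
is a tree, some vertex \(v\) has no outgoing edge. Each of the at most four
components of \(T_i-v\) has fewer than \(s\) vertices of \(Q\), so \(T_i\) has
at most \(1+4(s-1)\le4s\).

Finally, suppose that an edge \(uv\notin Z\) joins different trees, and let
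\(S\) be the component of \(H-Z\) containing it. The path from \(u\) to \(v\)
in \(T_S\subseteq T\) contains one of the \(k-1\) deleted edges, say \(e\), and
then \(uv\) joins the two components of \(T_S-e\). By Claim~\ref{thin}, each
deleted edge accounts for at most \(5r\) edges \(uv\). So at most \(|Z|+5rk\)
edges join different trees.
\end{proof}

\section{A grounding theorem for \(t\)-intersecting curves}\label{sec:ground}

In this section we deduce Theorem~\ref{main}. Curves in general position form a
finite plane graph, so after a homeomorphism of the plane we may take them to
be polygonal. Orient each curve arbitrarily, and put \(K=4\cdot10^6t\). The
next statement is the counterpart of~\cite[Theorem~3.2]{SZ}, with trees instead
of domains.

\begin{theorem}\label{ground}
Let \(\mathcal B\) and \(\mathcal G\) be as in Theorem~\ref{main}, and suppose
that \(|\mathcal B|=|\mathcal G|=n\) is a positive multiple of \(10^6t\). Then
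there are subfamilies \(\mathcal B'\subseteq\mathcal B\) and
\(\mathcal G'\subseteq\mathcal G\), each of size at least \(n/(8K^2)\), a plane
graph \(H\) containing the curves as edge-disjoint paths, and trees
\(T_{b_1},T_{b_2},T_{g_1},T_{g_2}\subseteq H\) with the following properties.
\begin{enumerate}
\item Each curve of \(\mathcal B'\) starts in \(T_{b_1}\), ends in
\(T_{b_2}\), and avoids \(T_{g_1}\cup T_{g_2}\).
\item Each curve of \(\mathcal G'\) starts in \(T_{g_1}\), ends in
\(T_{g_2}\), and avoids \(T_{b_1}\cup T_{b_2}\).
\item \(T_{b_1}\cup T_{b_2}\) is disjoint from \(T_{g_1}\cup T_{g_2}\).
\end{enumerate}
\end{theorem}

\begin{proof}
Take the plane graph whose vertices are the endpoints and crossings of the
curves, and whose edges are the subarcs between them. While it is disconnected,
choose two edges from different components on a common face, subdivide them,
and join the two new vertices across that face. There are fewer than \(2n\)
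such steps, and each adds three edges. We obtain a connected plane graph \(H\)
of maximum degree at most \(4\), whose number of edges is
\[
m\le 2n+2t\binom{2n}{2}+6n\le5tn^2 .
\]

Let \(Q\) be the set of the \(4n\) endpoints, and apply Theorem~\ref{partition}
with
\[
r=\frac{n}{10^3}\qquad\text{and}\qquad s=\frac{n}{10^6t}.
\]
We get \(k\le K\) trees \(T_1,\dots,T_k\), with at most
\(5tn^2/r+5rK=25000\,tn\) edges joining different trees. A curve that contains
\(x\) of these edges meets at most \(x+1\) trees. The curves are edge-disjoint,
so there are at most \(2n+25000\,tn\) incidences between curves and trees.

Call a pair \((\beta,\gamma)\in\mathcal B\times\mathcal G\) \emph{bad} if one
of its curves meets a tree containing an endpoint of the other, and
\emph{good} otherwise. A tree contains at most \(4s\) endpoints, so the number
of bad pairs is at most
\[
4s\,(2n+25000\,tn)<n^2/4 .
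\]

A curve has \emph{type} \((i,j)\) if it starts in \(T_i\) and ends in \(T_j\).
Sort the curves of each color into at most \(K^2\) classes by type, and discard
the classes with fewer than \(n/(4K^2)\) members. At least
\((3n/4)^2>n^2/2\) blue--green pairs remain, and more than half of these are
good. Hence there are remaining classes \(\mathcal B_1\subseteq\mathcal B\) and
\(\mathcal G_1\subseteq\mathcal G\), of types \((b_1,b_2)\) and \((g_1,g_2)\),
such that at least half of the pairs in \(\mathcal B_1\times\mathcal G_1\) are
good.

Let \(\mathcal B'\) consist of the curves of \(\mathcal B_1\) that avoid
\(T_{g_1}\cup T_{g_2}\), and \(\mathcal G'\) of the curves of \(\mathcal G_1\)
that avoid \(T_{b_1}\cup T_{b_2}\). The set of good pairs in
\(\mathcal B_1\times\mathcal G_1\) is exactly
\(\mathcal B'\times\mathcal G'\). Therefore
\(|\mathcal B'|\ge|\mathcal B_1|/2\) and \(|\mathcal G'|\ge|\mathcal G_1|/2\),
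and both are at least \(n/(8K^2)\). The first two properties hold by
definition. A curve of \(\mathcal B'\) meets \(T_{b_1}\) and \(T_{b_2}\) but
neither \(T_{g_1}\) nor \(T_{g_2}\), so
\(\{b_1,b_2\}\cap\{g_1,g_2\}=\emptyset\). This gives the third.
\end{proof}

The rest of the argument follows Suk and Zhou.

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose first that \(|\mathcal B|=|\mathcal G|=n\) is a positive multiple of
\(10^6t\). Apply Theorem~\ref{ground}, and fix \(\beta_0\in\mathcal B'\) and
\(\gamma_0\in\mathcal G'\).

\begin{claim}\label{parity}
For all \(\beta\in\mathcal B'\) and \(\gamma\in\mathcal G'\),
\[
|\beta\cap\gamma|\equiv
|\beta\cap\gamma_0|+|\beta_0\cap\gamma|+|\beta_0\cap\gamma_0|\pmod2 .
\]
\end{claim}

\begin{proof}
This is trivial if \(\beta=\beta_0\) or \(\gamma=\gamma_0\). Otherwise, join
\(\beta\) and \(\beta_0\) into a closed walk \(W_b\) in \(H\), using a path in
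\(T_{b_1}\) and a path in \(T_{b_2}\). Form \(W_g\) from \(\gamma\) and
\(\gamma_0\) in the same way. By the three properties in Theorem~\ref{ground},
the paths added to either walk miss the other walk. So the common points of
\(W_b\) and \(W_g\) are the crossings counted by the four terms above, and each
walk passes through each of them once.

The number of these crossings is even. Indeed, the edges that \(W_b\) uses an
odd number of times form a plane graph with even degrees. Its faces can be
colored black and white so that every edge separates the two colors, and the
closed walk \(W_g\) changes color exactly at the crossings.
\end{proof}

Keep at least half of \(\mathcal B'\) on which \(|\beta\cap\gamma_0|\) has
constant parity, and at least half of \(\mathcal G'\) on which
\(|\beta_0\cap\gamma|\) has constant parity. By Claim~\ref{parity},
\(|\beta\cap\gamma|\) has the same parity for all pairs that are kept. This
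proves the special case with
\[
\varepsilon=\frac1{16K^2}\ge10^{-15}t^{-2}.
\]

In general, we may assume that both families are nonempty. Put
\(n=10^6t\,|\mathcal B||\mathcal G|\). Replace each blue curve by
\(n/|\mathcal B|\), and each green curve by \(n/|\mathcal G|\), pairwise
disjoint copies running closely alongside it. Copies of two different curves
cross as often as the originals do, and the new family is \(t\)-intersecting
and in general position. The special case gives at least \(\varepsilon n\)
copies of each color with constant crossing parity between the colors. These
are copies of at least \(\varepsilon|\mathcal B|\) blue curves and at least
\(\varepsilon|\mathcal G|\) green curves, which form the required subfamilies.
\end{proof}

\section{Curves with no large subfamilies of constant parity}\label{sec:sharp}

To prove Theorem~\ref{sharp}, we draw curves whose crossing parities are inner
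products over \(\mathbb F_2\). We then use the standard bound on the size of a
rectangle on which the inner product is constant.

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let \(q\ge2\), and let \(U\subseteq\mathbb F_2^q\) be the set of vectors with
exactly two nonzero entries. For \((u,x)\in U\times\mathbb F_2^q\), we build a
blue curve \(\beta_{u,x}\) from a segment and a polygon. The segment joins
\((i,0)\) to \((j,0)\), where \(\{i,j\}\) is the support of \(u\). The polygon
has the vertices
\[
(-\tfrac12,-2),\ (-1,h_1),\ (-2,h_2),\ \dots,\ (-q,h_q),\ (-q-1,-2),
\]
where \(h_a=1\) if \(x_a=1\), and \(h_a=-1\) otherwise. For \(1\le a\le q\), it
encloses \((-a,0)\) exactly when \(x_a=1\). For
\((v,y)\in U\times\mathbb F_2^q\), the segment and the polygon of the green
curve \(\gamma_{v,y}\) are those of \(\beta_{v,y}\), reflected in the vertical
axis.

Perturb all vertices slightly and generically. Join each segment to its polygon
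by a generic straight connector that meets these two only at its ends. Open a
small gap in the segment and in the polygon at those ends, and replace the
connector by two very close parallel copies. This yields a simple arc with the
same endpoints as the segment, and the arcs are in general position. Each arc
consists of \(O(1)\) chains with \(O(q)\) sides, every chain being the graph of
a function. Hence two arcs cross at most \(cq\) times, for an absolute constant
\(c\).

The doubled connectors contribute an even number of crossings. Blue segments
and green polygons lie in the right half-plane, while green segments and blue
polygons lie in the left one. A segment crosses a polygon an odd number of
times exactly when the polygon encloses just one of its endpoints. Thus
\[
|\beta_{u,x}\cap\gamma_{v,y}|\equiv\langle u,y\rangle+\langle x,v\rangle\pmod2,
\]
which is the inner product of \((u,x)\) and \((y,v)\) in \(\mathbb F_2^{2q}\).

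Suppose that the inner product is constant on \(X\times Y\), where
\(X,Y\subseteq\mathbb F_2^{2q}\) are nonempty, and choose \(\xi\in X\) and
\(\eta\in Y\). Then \(X-\xi\) and \(Y-\eta\) span orthogonal subspaces, so
\(|X||Y|\le2^{2q}\). Each color has \(\binom q2 2^q\) curves, so the conclusion
of Theorem~\ref{main} forces \(\varepsilon\le1/\binom q2\). For \(t\ge2c\),
take \(q=\lfloor t/c\rfloor\). For smaller \(t\), the trivial bound
\(\varepsilon\le1\) suffices.
\end{proof}

\section{Concluding remarks}

Suk and Zhou~\cite[Theorem~5.1]{SZ} observed that, for \(n\) blue and \(n\)
green curves, it is enough to assume that there are \(O(n^2)\) crossings in
total. Our proof gives this as well, since the hypothesis on pairs of curves
was used only to bound the number of edges of \(H\). If there are at most
\(tn^2\) crossings, replace every curve by \(10^6t\) copies. The argument of
Section~\ref{sec:ground} then applies with the same value of \(\varepsilon\).

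The grounding controls the parity of a pair, but it does not distinguish
disjoint curves from curves that cross twice. The proof therefore does not
settle the conjecture of Kor\'andi, Pach, and Tomon for \(t\ge2\).

\end{document}
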